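\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\bou}{\underline{\bo}}
\newcommand{\tmfu}{\underline{\tmf}}
\newcommand{\tmfb}{\overline{\underline{\tmf}}}
\newcommand{\T}{\underline{\mathrm{TMF}_0(3)}}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title[Splitting the $v_2$-local algebraic tmf resolution]{A multiplicative proof of the splitting of the $v_2$-local algebraic $\tmf$ resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

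\begin{abstract}
Behrens, Bhattacharya, and Culver decomposed the $E_1$-term of the $v_2$-local and $g$-local algebraic $\tmf$ resolution. We give a short proof of their theorem which needs no Ext charts and no machine computation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mahowald's work on the $\bo$ resolution \cite{Mah} starts by breaking its $E_1$-term into pieces indexed by Brown-Gitler spectra. At height $2$ the role of $\bo$ is taken by $\tmf$, and the first thing to understand is the algebraic $\tmf$ resolution of \cite{BHHM}. Work at the prime $2$, write $\tmfu = (A\mmod A(2))_*$ for the homology of $\tmf$ \cite{Mat}, and let $\tmfb$ be its quotient by the unit. The $E_1$-term of the algebraic resolution consists of the groups
\[ \Ext^{*,*}_{A(2)_*}(\FF_2, \tmfb^{\otimes n}). \]
Behrens, Bhattacharya, and Culver \cite{BBC} determined these after inverting either of the classes
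\[ v_2^8 \in \Ext^{8,56}_{A(2)_*}(\FF_2,\FF_2), \qquad g \in \Ext^{4,24}_{A(2)_*}(\FF_2,\FF_2). \]
The purpose of this paper is to prove their decomposition by hand.

We keep the conventions of \cite{BBC}. Let $\DD$ be Hovey's stable category of $A(2)_*$-comodules \cite{Hov}. For $M \in \DD$ write
\[ \Ext^{s,t}(M) = [\Sigma^{t-s,s}\FF_2, M], \]
which for a comodule is the usual $\Ext^{s,t}_{A(2)_*}(\FF_2,M)$. We put $\Sigma^n = \Sigma^{n,0}$, so that the shift of the triangulated structure is $\Sigma^{1,-1}$. The localizations of $M$ at the two classes above are $v_2^{-1}M$ and $g^{-1}M$, and $DM$ is the linear dual of a finite comodule $M$.

The comodule $\tmfu$ is the sum of the suspended $\bo$-Brown-Gitler comodules $\Sigma^{8j}\bou_j$ (see Section~\ref{sec:BG}). The first step reduces these to tensor powers of $\bou_1$.

\begin{thm}[Proposition~\ref{prop:BG}]\label{thm:A}
After inverting $v_2$ or $g$, there are equivalences
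\begin{align*}
\bou_{2j} &\simeq \Sigma^{8j}\bou_j \oplus \Sigma^{8j+8,1}\bou_{j-1} && (j \ge 1),\\
\bou_{2j+1} &\simeq \Sigma^{8j}\bou_j \otimes \bou_1 && (j \ge 0).
\end{align*}
\end{thm}

The tensor powers involve one more object. Following a construction of Mahowald and Rezk \cite{MR}, \cite{DM10}, it is defined in \cite[\S 4]{BBC} by
\begin{equation}\label{eq:defT}
\T = v_2^{-1}\Sigma^{17,3}\,\mathrm{cofiber}\big(\phi \colon \Sigma^{6,2}\bou_1 \to \Sigma^7 D\bou_1\big),
\end{equation}
where the restriction of $\phi$ to the bottom cell is $h_2^2$ times the bottom class. We will see that there is exactly one such $\phi$.

\begin{thm}[Propositions~\ref{prop:cube} and \ref{prop:CG}]\label{thm:B}
There are equivalences
\begin{align*}
v_2^{-1}\bou_1^{\otimes 3} &\simeq 2\Sigma^{16,1}v_2^{-1}\bou_1 \oplus \Sigma^{24,2}\T,\\
\T \otimes \bou_1 &\simeq \Sigma^{24,3}\T \oplus \Sigma^{40,6}\T,\\
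g^{-1}\bou_1^{\otimes 3} &\simeq 2\Sigma^{16,1}g^{-1}\bou_1.
\end{align*}
\end{thm}

Together these give the main theorem of \cite{BBC}. The multiplicities and suspensions are stated in Theorem~\ref{thm:main}.

\begin{thm*}
The object $v_2^{-1}\tmfb^{\otimes n}$ is an explicit sum of bigraded suspensions of
\[ v_2^{-1}\FF_2, \qquad v_2^{-1}\bou_1, \qquad v_2^{-1}\bou_1^{\otimes 2}, \qquad \T. \]
The object $g^{-1}\tmfb^{\otimes n}$ is an explicit sum of bigraded suspensions of $g^{-1}\FF_2$, $g^{-1}\bou_1$, and $g^{-1}\bou_1^{\otimes 2}$.
\end{thm*}

In \cite{BBC}, Theorem~\ref{thm:B} is obtained from machine-computed charts of $\Ext(\bou_1^{\otimes k})$ for $k \le 4$, by way of a recognition principle and a weak ring structure for $\T$. The even case of Theorem~\ref{thm:A} comes last. It is proved by an induction which uses Theorem~\ref{thm:B} and compares the two localizations. Here the two theorems are proved independently, and both come from ring structures.
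\begin{itemize}
\item The homology of $\bo$ is a ring, so a splitting of $\bou_2$ can be multiplied up to a splitting of every $\bou_{2j}$. The obstruction for $\bou_2$ vanishes for degree reasons.
\item A localized quotient of the symmetric algebra on $\Sigma^7D\bou_1$ gives a model for $\T$. One cochain with three terms yields both its periodicity and its identification with \eqref{eq:defT}.
\item In this model Theorem~\ref{thm:B} becomes a pair of Clebsch-Gordan formulas, which follow from a Koszul complex and Euler's identity.
\end{itemize}
Nothing proved in \cite{BBC} is assumed. The Ext computations we quote are the three classical facts listed in Section~\ref{sec:local}.

Several ingredients have earlier sources. The filtration in Section~\ref{sec:BG}, and with it the odd case of Theorem~\ref{thm:A}, is from \cite[\S 7]{BHHM}. Building a splitting out of products is familiar from the case of $\bo \wedge \bo$ \cite{Mah}. The sequence \eqref{eq:VCU} and the use of the cyclic group of order $3$ on $\bou_1^{\otimes 3}$ appear in \cite{BBC}. Koszul resolutions for $(A(2)\mmod A(1))_*$ go back to Davis and Mahowald \cite{DM82} (see also \cite{BR}). The algebra of Section~\ref{sec:model} is modeled on Hu and Kriz's computations for Real Brown-Peterson theory \cite{HK}, and classes with the same coaction as its generators occur in the work of Carrick, Hill, and Ravenel on $H_*\tmf_0(3)$ \cite{CHR}; see Remark~\ref{rmk:real}.

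\subsection*{Organization of the paper}
In Section~\ref{sec:local} we fix the notion of local equivalence and give the basic examples. In Section~\ref{sec:BG} we prove Theorem~\ref{thm:A}. In Section~\ref{sec:model} we construct the model of $\T$, and in Section~\ref{sec:split} we use it to prove Theorem~\ref{thm:B}. In Section~\ref{sec:gen} we deduce the main theorem.

\section{Local equivalences}\label{sec:local}

Recall that $A(2)_* = \FF_2[\xi_1,\xi_2,\xi_3]/(\xi_1^8,\xi_2^4,\xi_3^2)$, and write $\zeta_i$ for the conjugate of $\xi_i$. We need two comodule subalgebras,
\begin{align*}
C &= (A(2)\mmod A(1))_* = E[\zeta_1^4,\zeta_2^2,\zeta_3],\\
N &= (A(2)\mmod E[Q_0,Q_1,Q_2])_* = \FF_2[\xi_1^2,\xi_2^2]/(\xi_1^8,\xi_2^4).
\end{align*}
The following facts are classical (see \cite[Ch.~3]{Rav} and \cite{BR}).
\begin{enumerate}
\item $\Ext^{s,t}(C) = \Ext^{s,t}_{A(1)_*}(\FF_2,\FF_2)$ vanishes for $t > 3s$.
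\item $\Ext(N) = \FF_2[v_0,v_1,v_2]$ with $v_i \in \Ext^{1,2^{i+1}-1}$, and $h_0$ maps to $v_0$.
\item The class $g$ is annihilated by a power of $h_0$.
\end{enumerate}
By (2) and (3), $g$ maps to zero in $\Ext(N)$. Hence $g^{-1}N \simeq 0$.

Call $M \in \DD$ \emph{negligible} if $v_2^{-1}M \simeq 0$ and $g^{-1}M \simeq 0$. A \emph{local equivalence} is a map with negligible cofiber, and $M \sim M'$ means that $M$ and $M'$ are joined by a zigzag of local equivalences. Both localizations are given by tensoring with the localization of $\FF_2$. So $\sim$ is compatible with sums, suspensions, and tensor products.

The classes $v_2^8$ and $g$ have $t = 7s$ and $t=6s$. Therefore
\begin{equation}\label{eq:line}
\text{if $\Ext^{s,t}(M) = 0$ for $t > 3s + \text{const}$, then $M$ is negligible.}
\end{equation}
In particular $A(2)_*$ and $C$ are negligible, and so is $C \otimes M$ for every $M$.

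Put $(e_0,e_1,e_2,e_3) = (1,\zeta_1^4,\zeta_2^2,\zeta_3)$. Their span $V \subset C$ is the comodule $\bou_1$, with coaction
\[ \psi(e_i) = \sum_{j \le i} \zeta_{i-j}^{2^{3-i}} \otimes e_j. \]
Let $C_k \subset C$ be the subcomodule spanned by the products of $k$ elements of $V$. Thus $C_0 = \FF_2$, $C_1 = V$, the comodule $C_2$ lacks only the top class $e_1e_2e_3$ of degree $17$, and $C_k = C$ for $k \ge 3$.

Put $U = \Sigma^7 DV$, and let $a_i \in U$ be dual to $e_{3-i}$, so that $|a_i| = 2^i-1$. Transposing and conjugating the coaction on $V$ gives
\begin{equation}\label{eq:coaction}
\psi(a_i) = \sum_{j \le i} \xi_{i-j}^{2^j} \otimes a_j.
\end{equation}

\begin{lem}\label{lem:C}
The comodule $DC$ is negligible, and there is a local equivalence $\epsilon \colon \Sigma^{16,1}\FF_2 \to C_2$. Moreover
\[ DC_2 \sim \Sigma^{-16,-1}\FF_2, \qquad V \sim \Sigma^{9,1}U, \qquad \Ext^{2,9}(V) = 0. \]
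\end{lem}

\begin{proof}
Taking the top coefficient of a product is a perfect pairing of comodules $C \otimes C \to \Sigma^{17}\FF_2$. So $DC \cong \Sigma^{-17}C$ is negligible. The connecting maps of
\[ 0 \to C_2 \to C \to \Sigma^{17}\FF_2 \to 0 \]
and of its dual give the two statements about $C_2$. Under the pairing $V$ is its own annihilator, so there is an exact sequence
\begin{equation}\label{eq:VCU}
0 \to V \to C \to \Sigma^{10}U \to 0.
\end{equation}
This gives $V \sim \Sigma^{9,1}U$. It also places $\Ext^{2,9}(V)$ between $\Ext^{1,9}(\Sigma^{10}U)$, which is zero by connectivity, and $\Ext^{2,9}(C)$, which is zero by (1).
\end{proof}

\section{Splitting the $\bo$-Brown-Gitler comodules}\label{sec:BG}

Give $\zeta_i \in A_*$ weight $2^{i-1}$, and consider the $A(2)_*$-comodule algebras
\[ \tmfu = \FF_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\ldots] \ \subset\ \bou = \FF_2[\zeta_1^4,\zeta_2^2,\zeta_3,\zeta_4,\ldots]. \]
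By definition, $\bou_m \subset \bou$ is spanned by the monomials of weight at most $4m$. Let $H_j \subset \tmfu$ be spanned by the monomials of weight exactly $8j$.

In the coaction $\psi(\zeta_k) = \sum_i \zeta_i \otimes \zeta_{k-i}^{2^i}$, only the term $\zeta_k \otimes 1$ changes the weight, and it lowers it. For the generators of $\tmfu$ the corresponding term is zero over $A(2)_*$. So $\bou_m$ and $H_j$ are subcomodules. The same formula shows that the substitution $\zeta_k \mapsto \zeta_{k-1}$, with $\zeta_0 = 1$, commutes with the coaction on $\tmfu$. It takes the monomials of $H_j$ bijectively to those of $\bou_j$, lowering degree by $8j$. We recover the splitting of \cite[Cor.~5.5]{BHHM}:
\begin{equation}\label{eq:H}
\tmfb \cong \bigoplus_{j > 0} H_j, \qquad H_j \cong \Sigma^{8j}\bou_j.
\end{equation}

Each monomial of $\bou$ is uniquely the product of a monomial of $\tmfu$ and a squarefree monomial in $\zeta_1^4$, $\zeta_2^2$, $\zeta_3$, and these three classes have weight $4$. The quotient map $\bou \to C$ sends $\bou_k$ onto $C_k$. Filter $\bou_m$ by the subcomodules
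\[ F^i = \sum_{l \ge i} H_l \cdot \bou_{m-2l}, \]
where terms with $2l > m$ are omitted. The multiplication $H_i \otimes \bou_{m-2i} \to F^i$ induces a map of comodules
\begin{equation}\label{eq:gr}
H_i \otimes C_{m-2i} \xrightarrow{\ \cong\ } F^i/F^{i+1} \qquad (0 \le 2i \le m),
\end{equation}
which is a bijection on monomials. The quotients with $m - 2i \ge 3$ are negligible.

\begin{prop}\label{prop:BG}
There are local equivalences
\[ H_j \otimes \bou_1 \to \bou_{2j+1} \quad (j \ge 0), \qquad\quad H_j \oplus \Sigma^{16,1}H_{j-1} \to \bou_{2j} \quad (j \ge 1). \]
The second restricts to the inclusion on $H_j$.
\end{prop}

\begin{proof}
For $m = 2j+1$, the only quotient \eqref{eq:gr} with $m-2i<3$ is $F^j = H_j \otimes \bou_1$. This proves the first statement.

For $m = 2j$, the inclusion $F^{j-1} \to \bou_{2j}$ is a local equivalence, and we have
\begin{equation}\label{eq:two}
0 \to H_j \to F^{j-1} \to H_{j-1} \otimes C_2 \to 0.
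\end{equation}
When $j = 1$ this reads $0 \to \Sigma^8V \to \bou_2 \to C_2 \to 0$. The obstruction to lifting $\epsilon \in \Ext^{1,17}(C_2)$ lies in $\Ext^{2,17}(\Sigma^8V) = \Ext^{2,9}(V) = 0$. Choose a lift $\tilde\epsilon \colon \Sigma^{16,1}\FF_2 \to \bou_2$. For general $j$, consider
\[ \Sigma^{16,1}H_{j-1} \xrightarrow{\ 1 \otimes \tilde\epsilon\ } H_{j-1} \otimes \bou_2 \xrightarrow{\ \text{multiply}\ } F^{j-1}. \]
Its projection to $H_{j-1} \otimes C_2$ is $1 \otimes \epsilon$, which is a local equivalence. By \eqref{eq:two}, its sum with the inclusion of $H_j$ is a local equivalence.
\end{proof}

With \eqref{eq:H}, this proves Theorem~\ref{thm:A}. It also shows that $\Sigma^{8j}\bou_j \to \bou_{2j}$ splits after either localization. This is the vanishing of the attaching maps $\partial_j$ and $\partial'_j$ of \cite[\S 8]{BBC}.

\section{A comodule algebra model of $\mathrm{TMF}_0(3)$}\label{sec:model}

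Extend \eqref{eq:coaction} multiplicatively to $\FF_2[a_0,a_1,a_2,a_3]$. The elements $a_0$, $a_1^8$, $a_2^4$, and $a_3^2$ are primitive, so we obtain comodule algebras
\[ Q = \FF_2[a_0,a_1,a_2,a_3]/(a_2^4,a_3^2) \ \subset\ L = Q[a_1^{-8}]. \]
Grade them also by \emph{length}, with each $a_i$ of length $1$, and write $Q_n$ and $L_n$ for the subcomodules of length $n$. Thus $Q_1 = U$, and multiplication by $a_1^8$ gives $\Sigma^8L_n \cong L_{n+8}$. We will show that $\T \simeq v_2^{-1}L_0$.

By \eqref{eq:coaction}, there are maps of comodule algebras
\begin{align*}
\rho \colon Q &\to A(2)_*, & (a_0,a_1,a_2,a_3) &\mapsto (1,\xi_1,\xi_2,\xi_3),\\
L &\to N, & (a_0,a_1,a_2,a_3) &\mapsto (0,1,\xi_1^2,\xi_2^2),
\end{align*}
the second of which lowers degree by the length. Comparing monomials gives exact sequences
\begin{gather}
0 \to \Sigma^8Q_n \xrightarrow{\ a_1^8\ } Q_{n+8} \xrightarrow{\ \rho\ } A(2)_*, \label{eq:a1}\\
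0 \to L_{n-1} \xrightarrow{\ a_0\ } L_n \to \Sigma^nN \to 0. \label{eq:a0}
\end{gather}
In \eqref{eq:a1} the map $\rho$ is onto for $n \ge 3$, since the longest monomial $\xi_1^7\xi_2^3\xi_3$ has length $11$.

\begin{lem}\label{lem:L}
\begin{enumerate}
\item[(a)] For $n \ge 3$, the inclusion $Q_n \to L_n$ is an isomorphism on $\Ext^{s,*}$ for $s \ge 2$, and hence a local equivalence.
\item[(b)] $g^{-1}L_n \simeq 0$ for all $n$.
\item[(c)] $\Ext^{0,t}(L_7) = 0$ for $t > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The comodule $L_n$ is the colimit of the $\Sigma^{-8k}Q_{n+8k}$. By \eqref{eq:a1}, each map in this system is injective, with cokernel a suspension of $A(2)_*$.

(b) By \eqref{eq:a0}, the maps $a_0 \colon L_{n-1} \to L_n$ become equivalences on inverting $g$. So it suffices to show that each class in $\Ext^{s,t}(L_3)$ with $s \ge 2$ is killed by a power of $a_0$. By (a), the group $\Ext^{s,t}(L_{3+8k}) \cong \Ext^{s,t-8k}(Q_3)$ is zero once $8k > t$.

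(c) Write a nonzero homogeneous primitive of $L_7$ as $a_1^{8k}q$, with $q \in Q$ not divisible by $a_1^8$. Then $\rho(q)$ is a nonzero primitive of the comodule $A(2)_*$, so $q$ has degree $0$. The length $7 - 8k$ of $q$ is nonnegative, so the degree $8k$ is at most $0$.
\end{proof}

We now make the one cochain computation of the paper. In the cobar complex of $Q$, consider
\[ z = a_1^6a_2^2 + a_0^2a_1^5a_3 + a_0^2a_1^3a_2^3 \in Q_8. \]
Modulo $a_0^3$, formula \eqref{eq:coaction} gives
\begin{align*}
d(a_1^6a_2^2) &\equiv [\xi_1^4]a_1^8 + a_0^2\big([\xi_1^2]a_1^4a_2^2 + [\xi_1^6]a_1^6 + [\xi_2^2]a_1^6\big),\\
d(a_0^2a_1^5a_3) &\equiv a_0^2\big([\xi_1^4]a_1^5a_2 + [\xi_2^2]a_1^6\big),\\
d(a_0^2a_1^3a_2^3) &\equiv a_0^2\big([\xi_1^2]a_1^4a_2^2 + [\xi_1^4]a_1^5a_2 + [\xi_1^6]a_1^6\big).
\end{align*}
Add these, and note that $a_1^4$ is primitive modulo $a_0^3$. We find $1$-cochains $u$ and $u'$, with coefficients in $Q_5$ and $Q_9$, such that
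\begin{equation}\label{eq:z}
dz = [\xi_1^4]a_1^8 + a_0^3u, \qquad d(a_1^4z) = [\xi_1^4]a_1^{12} + a_0^3u'.
\end{equation}
Since $d(a_1^{12}) = [\xi_1^4]a_0^4a_1^8$ and multiplication by $a_0$ is injective, applying $d$ again gives
\begin{equation}\label{eq:du}
du = 0, \qquad du' = [\xi_1^4|\xi_1^4]a_0a_1^8.
\end{equation}
Let $\bar v \in \Ext^{1,4}(L_{-3})$ be the class of $a_1^{-8}u$.

\begin{prop}\label{prop:per}
The map $\bar v \colon \Sigma^{3,1}L_{n+3} \to L_n$ is a local equivalence, and it is onto on $\Ext^{s,t}$ for $t > 3s+n$. Consequently
\[ L_0 \sim \Sigma^{3,1}L_3, \qquad L_n \sim \Sigma^{17,3}L_{n+1}. \]
\end{prop}

\begin{proof}
The image of $\bar v$ under $L \to N$ lies in $\Ext^{1,7}(N) = \FF_2\{v_2\}$. To see that it is nonzero, pass to the quotient Hopf algebra $E[\xi_3]$, over which $N$ is a trivial comodule. There $dz = [\xi_3]a_0^3a_1^5$, so $u = [\xi_3]a_1^5$, and $\bar v$ maps to $[\xi_3]1 \ne 0$.

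The cofiber of $\bar v$ is computed by the mapping cone of multiplication by $a_1^{-8}u$ on cobar complexes. Filter this cone by powers of $a_0$. The filtration is finite in each bidegree, since $L_m$ lies in degrees at most $m+12$. By \eqref{eq:a0}, the $k$th quotient has cohomology
\[ \Sigma^{n-k}\FF_2[v_0,v_1,v_2]/(v_2) = \Sigma^{n-k}\FF_2[v_0,v_1] \qquad (k \ge 0). \]
So $\Ext^{s,t}$ of the cofiber vanishes for $t > 3s+n$. This gives the surjectivity, and by \eqref{eq:line} it gives the local equivalence. Finally, $L_n \sim \Sigma^{9,3}L_{n+9} \cong \Sigma^{17,3}L_{n+1}$.
\end{proof}

\begin{prop}\label{prop:T}
There is a unique map $\phi \colon \Sigma^{6,2}V \to U$ in $\DD$ which restricts to $h_2^2a_0$ on the bottom cell. Its cofiber is locally equivalent to $L_1$, and therefore
\[ \T \simeq v_2^{-1}L_0. \]
\end{prop}

\begin{proof}
The image $I = \rho(Q_9)$ is spanned by the monomials in the $\xi_i$ of length at most $9$. Taking the top coefficient of a product is a perfect pairing of comodules $A(2)_* \otimes A(2)_* \to \Sigma^{23}\FF_2$, and $I$ is the annihilator of $\rho(U) = \FF_2\{1,\xi_1,\xi_2,\xi_3\}$. Hence $A(2)_*/I \cong \Sigma^{23}DU = \Sigma^{16}V$, with bottom class $\xi_1^7\xi_2^3$. We have exact sequences
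\begin{equation}\label{eq:I}
0 \to I \to A(2)_* \to \Sigma^{16}V \to 0, \qquad 0 \to \Sigma^8U \xrightarrow{\ a_1^8\ } Q_9 \to I \to 0.
\end{equation}
Define $\Sigma^8\phi$ to be the composite of their connecting maps,
\[ \Sigma^{14,2}V \to \Sigma^{-1,1}I \to \Sigma^8U. \]
The first map is a local equivalence, and the second has cofiber $Q_9 \sim L_9 \cong \Sigma^8L_1$. So the cofiber of $\phi$ is locally equivalent to $L_1$.

Now $\rho(a_1^4z) = \xi_1^7\xi_2^3$, and applying $\rho$ to \eqref{eq:z} gives $d(\xi_1^7\xi_2^3) = \rho(u')$. So the first connecting map takes the bottom class to $\rho(u')$. By \eqref{eq:du}, the second takes $\rho(u')$ to $[\xi_1^4|\xi_1^4]a_0$, which represents $h_2^2a_0$.

The other cells of $V$ have degrees $4$, $6$, and $7$. For uniqueness it is therefore enough to show that $\Ext^{2,t}(U) = 0$ for $t \ge 12$. The only primitive of $V$ is $e_0$, so by \eqref{eq:I} we have $\Ext^{1,t+8}(I) = 0$ for such $t$. Thus $\Ext^{2,t}(U)$ injects into $\Ext^{2,t+8}(Q_9)$, which is $\Ext^{2,t}(L_1)$ by Lemma~\ref{lem:L}(a). By Proposition~\ref{prop:per}, both of the maps
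\[ \Ext^{0,t-8}(L_7) \xrightarrow{\ \bar v\ } \Ext^{1,t-4}(L_4) \xrightarrow{\ \bar v\ } \Ext^{2,t}(L_1) \]
are onto. The first group is zero by Lemma~\ref{lem:L}(c).

Definition \eqref{eq:defT} now gives $\T \simeq v_2^{-1}\Sigma^{17,3}L_1 \simeq v_2^{-1}L_0$.
\end{proof}

\begin{rmk}\label{rmk:real}
Since $L_0$ is a commutative comodule algebra, $\T$ is a commutative ring object of $\DD$. The construction imitates $BP_{\mathbb R}\langle 2\rangle$ \cite{HK}, \cite{CHR}. Here $a_0$ plays the part of the Euler class $a_\sigma$, and $a_1$ that of the orientation class. The first equation of \eqref{eq:z} says that $h_2 = a_0^3\bar v$, just as $\nu$ is detected by $a_\sigma^3\bar v_2$. The shift by $17$ is the one found for $ER(2)$ by Kitchloo and Wilson \cite{KW}. The proofs do not use this analogy.
\end{rmk}

\section{Splitting tensor products with $\bou_1$}\label{sec:split}

The link between $C$ and $Q$ is quadratic duality. The sum $\bigoplus_k C_k$ is the quadratic algebra $\FF_2[e_0,e_1,e_2,e_3]/(e_1^2,e_2^2,e_3^2)$, graded by length. Dualizing the multiplication maps $V^{\otimes k} \to C_k$ therefore gives subcomodules
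\[ K_k := \Sigma^{7k}DC_k \subset U^{\otimes k}, \qquad K_k = \bigcap_{p+q = k-2} U^{\otimes p} \otimes K_2 \otimes U^{\otimes q} \quad (k \ge 2). \]
By Lemma~\ref{lem:C},
\begin{equation}\label{eq:K}
K_2 \sim \Sigma^{-2,-1}\FF_2, \qquad K_k \text{ is negligible for } k \ge 3.
\end{equation}
The space $K_2$ is spanned by $a_3 \otimes a_3$ and the elements $a_i \otimes a_j + a_j \otimes a_i$. These are the relations of the quadratic algebra
\[ P = \FF_2[a_0,a_1,a_2,a_3]/(a_3^2), \qquad \text{and} \quad Q = P/(a_2^4). \]

\begin{prop}\label{prop:cube}
We have $\bou_1^{\otimes 3} \sim 2\Sigma^{16,1}\bou_1 \oplus \Sigma^{24,2}L_0$.
\end{prop}

\begin{proof}
The algebras $P$ and $Q$ agree in length $3$, so the kernel of the multiplication $U^{\otimes 3} \to Q_3$ is
\[ J = K_2 \otimes U + U \otimes K_2. \]
The two terms intersect in $K_3$, so $J \sim 2\Sigma^{-2,-1}U$ by \eqref{eq:K}.

Let $W \subset U^{\otimes 3}$ be the subcomodule fixed by cyclic permutation of the factors. It has dimension $4 + 60/3 = 24$. Since $3$ is odd, $W$ maps onto $Q_3$, which has dimension $20 - 4 = 16$. So $W + J = U^{\otimes 3}$, and $W \cap J$ has dimension $8$. As $C$ is commutative, $W \cap J$ contains the $8$-dimensional comodule $K_3$, and hence equals it. It follows that
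\[ U^{\otimes 3} \sim J \oplus W \sim 2\Sigma^{-2,-1}U \oplus Q_3. \]
Suspend by $\Sigma^{27,3}$, and use $V \sim \Sigma^{9,1}U$ and $Q_3 \sim L_3 \sim \Sigma^{-3,-1}L_0$.
\end{proof}

\begin{prop}\label{prop:CG}
We have $L_0 \otimes \bou_1 \sim \Sigma^{24,3}L_0 \oplus \Sigma^{-8,-2}L_0$.
\end{prop}

\begin{proof}
The algebra $P$ is a tensor product of polynomial and exterior algebras on one generator, so it is Koszul \cite{Pri}, \cite[Ch.~2--3]{PP}. This means that the complex
\[ \cdots \to K_3 \otimes P \to K_2 \otimes P \to U \otimes P \to P, \]
whose differentials multiply the last tensor factor of $K_k$ into $P$, is a resolution of $\FF_2$. The differentials are comodule maps. Since $a_2^4$ is not a zero divisor in $P$, the corresponding complex for $Q$ has homology only in total lengths $0$ and $4$. In length $5$ we get an exact sequence
\[ 0 \to K_5 \to K_4 \otimes Q_1 \to K_3 \otimes Q_2 \to K_2 \otimes Q_3 \to U \otimes Q_4 \xrightarrow{\ \mu\ } Q_5 \to 0. \]
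By \eqref{eq:K}, we have $\ker\mu \sim \Sigma^{-2,-1}Q_3$.

The map $\mu$ has the section
\[ f \mapsto \sum_i a_i \otimes \partial f/\partial a_i. \]
Indeed, this formula defines a comodule map $\mathrm{Sym}^5U \to U \otimes \mathrm{Sym}^4U$, namely a component of the coproduct of the symmetric algebra. It descends to $Q$ because the relations $a_2^4$ and $a_3^2$ are squares. By Euler's identity its composite with $\mu$ is $5 = 1$. Using Lemma~\ref{lem:L}(a) and Proposition~\ref{prop:per}, we obtain
\[ U \otimes L_4 \sim \Sigma^{-2,-1}L_3 \oplus L_5 \sim \Sigma^{15,2}L_4 \oplus \Sigma^{-17,-3}L_4. \]
Now $V \sim \Sigma^{9,1}U$, and $L_4$ is locally equivalent to a suspension of $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Localize Propositions~\ref{prop:cube} and \ref{prop:CG}. We have $v_2^{-1}L_0 \simeq \T$ by Proposition~\ref{prop:T}, and $g^{-1}L_0 \simeq 0$ by Lemma~\ref{lem:L}(b). Multiplication by $v_2^8$ identifies $\Sigma^{40,6}\T$ with $\Sigma^{-8,-2}\T$.
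\end{proof}

\section{The decomposition of $\tmfb^{\otimes n}$}\label{sec:gen}

We record the result with the generating functions of \cite[\S 6]{BBC}. From now on $s$ and $t$ are formal variables. Define polynomials $f_j$ by
\[ f_0 = 1, \qquad f_{2j+1} = t^jxf_j \quad (j \ge 0), \qquad f_{2j} = t^jf_j + t^{j+1}sf_{j-1} \quad (j \ge 1), \]
and put $h = \sum_{j > 0} t^jf_jw^j$. Let $R$ be the quotient of $\ZZ[s^{\pm},t^{\pm},x,y]$ by the relations
\begin{equation}\label{eq:R}
x^3 = 2t^2sx + t^3s^2y, \qquad xy = (t^3s^3 + t^5s^6)y, \qquad t^6s^8 = 1.
\end{equation}
By \eqref{eq:H}, the comodule $\tmfb^{\otimes n}$ is the sum over $j$ of its weight $8j$ parts
\[ M_{n,j} = \bigoplus_{\substack{i_1 + \cdots + i_n = j \\ i_1,\ldots,i_n > 0}} H_{i_1} \otimes \cdots \otimes H_{i_n}. \]

\begin{thm}\label{thm:main}
The coefficient of $w^j$ in $h^n$ can be written in $R$ as
\[ \sum_i \big(\alpha_is^it^{2j} + \beta_is^it^{2j-1}x + \gamma_is^it^{2j-2}x^2\big) + \sum_{k,l}\delta_{k,l}s^kt^ly \]
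with nonnegative integer coefficients. For any such expression, put
\[ X = \bigoplus_i \big(\alpha_i\Sigma^{16j,i}\FF_2 \oplus \beta_i\Sigma^{16j-8,i}\bou_1 \oplus \gamma_i\Sigma^{16j-16,i}\bou_1^{\otimes 2}\big). \]
Then
\[ v_2^{-1}M_{n,j} \simeq v_2^{-1}X \oplus \bigoplus_{k,l}\delta_{k,l}\Sigma^{8l,k}\T, \qquad g^{-1}M_{n,j} \simeq g^{-1}X. \]
\end{thm}

\begin{proof}
Let the monomial $t^ls^kx^py^q$ stand for $\Sigma^{8l,k}\bou_1^{\otimes p} \otimes \T^{\otimes q}$. By Theorem~\ref{thm:A} and induction, $f_j$ represents $\bou_j$ after either localization. So the coefficient of $w^j$ in $h^n$ represents $M_{n,j}$. This coefficient is a polynomial in $s$, $t$, $x$ with nonnegative coefficients, and it is homogeneous of degree $2j$ in $t$ and $x$.

Apply the first two relations of \eqref{eq:R} from left to right until neither applies. This terminates, since each step lowers the exponent of $x$. It keeps the coefficients nonnegative, and it keeps the terms without $y$ homogeneous. So it produces an expression of the stated form. By Theorem~\ref{thm:B}, each step preserves the $v_2$-local object represented. It preserves the $g$-local object if terms containing $y$ are read as zero.

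It remains to see that the choice of expression does not matter. Eliminating $y$ presents $R$ by one monic quartic in $x$ over $\ZZ[s^\pm,t^\pm]/(t^6s^8-1)$. So $R$ is free over this ring on $1$, $x$, $x^2$, $y$. Hence the $\alpha_i$, $\beta_i$, $\gamma_i$ are unique, and the terms containing $y$ are unique up to powers of $t^6s^8$. This ambiguity is harmless because $\Sigma^{48,8}\T \simeq \T$.
\end{proof}

\end{document}
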